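\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\first}{\operatorname{first}}

\title{Band Covers for Traversing High-Dimensional Grids \\ with Fewer Turns than Conjectured}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle a 1994 conjecture of Kranakis, Krizanc, and Meertens, which states that for every $d\ge3$, the fewest links in an axis-parallel path through all points of the $d$-dimensional $n\times\dots\times n$ grid is $\frac{d}{d-1}n^{d-1}\pm O(n^{d-2})$. The conjecture was known for $d=3$, and its leading term for $d=4$. We show that it holds in full for $d=4$, and that its leading term is too large for every $d\ge5$. The true leading coefficient exists in every dimension and equals $1+\frac1d+\frac1{2d^2}+O(d^{-12/5})$. For every $d\ge5$, we improve both the upper and the lower bound on this coefficient.

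The proofs replace paths by covers of the grid with closed rectangular bands, which can be spliced together at negligible cost. Square bands give the conjectured value. From dimension five on, oblong bands near the boundary of the grid do better.
\end{abstract}

\section{Introduction}

A \emph{minimum-turn covering} problem asks for a route that visits every point of a given set while changing direction as rarely as possible. Such problems have been studied for planar point sets \cite{SW}, for pockets to be cleared by a milling tool \cite{Arkin,FK}, and for the surfaces of polycubes \cite{BDDL}. Most of this work concerns hardness and approximation. Even for the most regular input, a full cubical grid, the optimum is known only in low dimensions.

Let $L_d(n)$ be the minimum number of \emph{links} (segments) in an axis-parallel polygonal path that contains all $n^d$ points of the $d$-dimensional grid. The path may intersect itself. A link holds at most $n$ grid points, so $L_d(n)\ge n^{d-1}$, and sweeping back and forth along parallel lines gives $L_d(n)<2n^{d-1}$. Kranakis, Krizanc, and Meertens \cite{KKM} proved that $L_2(n)=2n-1$ and $L_3(n)\le\frac32n^2+O(n)$. They conjectured that
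\begin{equation}\label{conj}
L_d(n)=\frac{d}{d-1}\,n^{d-1}\pm O(n^{d-2})\qquad\text{for all }d\ge3.
\end{equation}
Collins and Moret \cite{CM} improved the lower bounds of \cite{KKM}. The strongest results we know of are due to Bereg, Bose, Dumitrescu, Hurtado, and Valtr \cite{Bereg}. They proved \eqref{conj} for $d=3$, showed that $L_4(n)=\frac43n^3\pm O(n^{5/2})$, and showed in general that
\[
\Big(1+\frac1d\Big)n^{d-1}-O(n^{d-2})\;\le\;L_d(n)\;\le\;\Big(1+\frac1{d-1}\Big)n^{d-1}+O(n^{d-3/2}).
\]
This upper bound has the conjectured leading term, so what appeared to be missing was a matching lower bound for $d\ge5$. (The variant in which links may have any direction is a different problem; see \cite{PR} for recent work.)

\paragraph{Our results: fewer turns.}
We show that no such lower bound exists, and we determine the leading coefficient to second order in $1/d$.

\begin{theorem}\label{main}
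For every $d\ge3$, the limit $c_d=\lim_{n\to\infty}L_d(n)/n^{d-1}$ exists. Moreover:
\begin{enumerate}
\item[(a)] $L_4(n)=\frac43n^3\pm O(n^2)$.
\item[(b)] For every $d\ge5$,
\[
1+\frac1d\;<\;1+\frac1{d+1}+\frac{3}{2(d+1)(d+2)}\;\le\;c_d\;<\;1+\frac1{d-1}.
\]
\item[(c)] As $d\to\infty$, we have $c_d=1+\frac1d+\frac1{2d^2}+O(d^{-12/5})$.
\end{enumerate}
\end{theorem}

Together with the case $d=3$ from \cite{Bereg}, this shows that \eqref{conj} is true exactly for $d\in\{3,4\}$. For large $d$, the true coefficient lies asymptotically midway between the two previous bounds. Section~\ref{sec:bands} proves that $c_d$ exists, Sections~\ref{sec:shells} and~\ref{sec:paths} prove the upper bounds, and Section~\ref{sec:lower} proves the lower bounds. We do not find the exact value of $c_d$ for any $d\ge5$. In small dimensions our improvement of the upper bound is minute, and we have not tried to optimize it.

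\paragraph{Band covers.}
Our starting point is the method that Benbernou, Demaine, Demaine, and Lubiw \cite{BDDL}, building on \cite{Arkin}, use to mill the surface of a grid polyhedron. They first cover the surface with closed \emph{bands}, and only afterward splice the bands into one tour. Conversely, they bound every tour from below by extending its segments into a band cover. Routing thus becomes a covering problem.

We make the same reduction for the solid grid, viewed as a nest of cube surfaces. On a surface, a band needs no turns and each splice needs two, which costs a constant factor. In the solid grid, a band needs four turns, but nested bands can be spliced for free by spiraling (as in the constructions of \cite{KKM}). As a result, the reduction preserves the leading coefficient exactly. Covering each cube surface with its own bands yields $d/(d-1)$. We gain by using bands that have two sides on one cube surface and two sides reaching to another.

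\section{Bands and Hooks}\label{sec:bands}

This section converts the path problem into a covering problem and gives a first, simple cover. We write $[m]=\{1,\dots,m\}$. Constants hidden in $O(\cdot)$ may depend on the dimension, except in estimates where $d\to\infty$.

\paragraph{Paths.}
We allow a path to leave the grid, so $L_d(n)$ is nondecreasing in $n$. We may nevertheless assume that its vertices are grid points. Indeed, rounding each coordinate of each vertex to the nearest grid value keeps the links axis-parallel (possibly of length zero) and keeps every grid point covered. Any two points can be joined by at most $d$ links.

\paragraph{Hooks.}
The \emph{arm} from $p\in[m]^d$ in direction $i$ is the set of points $x\in[m]^d$ with $x_i\le p_i$ and $x_k=p_k$ for all $k\ne i$. A \emph{hook} is the union of two arms from the same \emph{corner} $p$ in different directions. Let $h_d(m)$ be the minimum number of hooks that cover $[m]^d$.

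Every axis-parallel line of $[m]^d$ lies in a hook. Hence, for $d\ge3$ and constant $q$, each of the following \emph{negligible} sets can be covered by $O(m^{d-2})$ hooks, using lines in a direction that the condition does not involve:
\begin{itemize}
\item the points with two coordinates that differ by less than $q$;
\item the points with a coordinate in a given set of $q$ values.
\end{itemize}

\paragraph{Bands.}
For $n=2m$, place the grid at $\{\pm\frac12,\dots,\pm(m-\frac12)\}^d$. The \emph{folding map} $x_i\mapsto|x_i|+\frac12$ identifies each of its $2^d$ orthants with $[m]^d$. The preimage of a hook consists of $2^{d-2}$ rectangular cycles of grid points, which we call \emph{bands}.

Suppose that $N$ bands lie in one plane, each one step inside the previous one on all four sides. Then a \emph{spiral} with $4N$ links covers them. Start at the top left corner of the outermost band and go around it clockwise. While climbing its left side, turn onto the top row of the next band, and repeat.

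\begin{prop}\label{lowred}
$L_d(2m)\ge2^dh_d(m)-1$.
\end{prop}

\begin{proof}
Take a covering path whose vertices are grid points. At each vertex, place a hook in the orthant of that vertex, choosing its directions to include those of the incident links. Let $x$ be a grid point on a link of direction $i$. One endpoint $p$ of that link has $p_i$ of the same sign as $x_i$ and $|p_i|\ge|x_i|$. Then $p$ is in the orthant of $x$, and the hook at $p$ contains $x$. So each orthant is covered by its own hooks, and contains at least $h_d(m)$ vertices, counted with multiplicity.
\end{proof}

\begin{prop}\label{limit}
For $d\ge3$, the limit $c_d$ exists, and
\[
c_d=\lim_{m\to\infty}\frac{2h_d(m)}{m^{d-1}}=\inf_{k\ge1}\frac{2h_d(k)}{k^{d-1}}.
\]
\end{prop}

\begin{proof}
Let $c$ be the infimum. Fix $k$ and an optimal cover of $[k]^d$, and replace each point by a cube of side $N$ in $[kN]^d$. A hook with corner $p$ and directions $i,j$ becomes the union of $N^{d-1}$ hooks. Their corners $x$ satisfy
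\[
(x_i,x_j)=(p_iN-t,\;p_jN-t),\qquad 0\le t<N,
\]
and their other coordinates range over the cube of $p$. In the grid of side $2kN$, the corresponding bands form $(2N)^{d-2}$ nested families of $N$ bands each. Cover each family by a spiral and join the spirals in any order. This gives
\[
L_d(2kN)\le h_d(k)\,(2N)^{d-2}(4N+d).
\]
By monotonicity, $\limsup_n L_d(n)/n^{d-1}\le2h_d(k)/k^{d-1}$ for every $k$, so the $\limsup$ is at most $c$. By Proposition~\ref{lowred},
\[
L_d(2m)+1\ge2^dh_d(m)\ge c\,(2m)^{d-1}.
\]
Both limits therefore exist and equal $c$.
\end{proof}

\paragraph{Shells.}
For integers $0\le s\le m$, let $H_D(s,m)$ be the minimum number of hooks in $[m]^D$ that cover the \emph{shell} $[m]^D\setminus[s]^D$. We will compare it with
\[
R_D(s,m)=\frac{D}{2(D-1)}\big(m^{D-1}-s^{D-1}\big).
\]
All error terms below are uniform in $s$.

Let $T=m-s$, and index the coordinates by $\Z_D$. A \emph{token} is a pair $(i,a)$ with \emph{index} $i\in\Z_D$ and \emph{level} $a\in[T]$. It stands for the condition $x_i=s+a$.

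Put $q=(D-1)!$ and suppose that $q$ divides $T$. Split the levels into \emph{windows} of $q$ consecutive levels. In each window, label the $q$ tokens of index $i$ by the $q$ linear orders of $\Z_D\setminus\{i\}$, using each order once. Let $\first(u)$ be the first element in the label of token $u$. For $i\ne k$, a window has $(D-2)!$ tokens of index $i$ with $\first=k$, and equally many of index $k$ with $\first=i$. Match these two sets. This defines the \emph{standard matching}, in which the mate of $u$ lies in the window of $u$ and has index $\first(u)$.

\begin{prop}\label{standard}
For $D\ge2$, we have $H_D(s,m)\le R_D(s,m)+O(m^{D-2})$.
\end{prop}

\begin{proof}
For $D=2$, use the $m-s$ hooks with corners $(s+1,s+1),\dots,(m,m)$. For $D\ge3$, increasing $s$ by less than $q$ discards a negligible set, so we may assume that $q$ divides $T$.

Consider the window of coordinate values $t+1,\dots,t+q$. For each matched pair $(i,a),(k,b)$ in it, take every hook with directions $i,k$ whose corner has $x_i=s+a$, $x_k=s+b$, and all other coordinates at most $t$. These hooks cover every point that has one coordinate in the window and all others below it. Their number is
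\[
\frac{Dq}2\,t^{D-2}\le\frac D2\int_t^{t+q}y^{D-2}\,dy,
\]
and these bounds sum to $R_D(s,m)$ over all windows. Every remaining point of the shell has two coordinates in one window, so the remaining points form a negligible set.
\end{proof}

Taking $s=0$ gives $c_d\le d/(d-1)$, the leading term obtained in \cite{Bereg}. We next improve on this cover.

\section{Covering a Thin Shell}\label{sec:shells}

This section shows that, in dimension at least five, thin shells need fewer hooks than Proposition~\ref{standard} uses. Define
\[
\gamma_5=\frac5{1296},\qquad\gamma_6=\frac1{16},\qquad\gamma_D=\frac D{24}\Big(1-\frac1{K^2}\Big)\quad\text{for }D\ge8,
\]
where in the last formula $K$ is the largest even integer less than $D$. We will not need $D=7$.

\begin{theorem}\label{shell}
Let $D\in\{5,6\}$ or $D\ge8$, and put $\delta=1-s/m$. Then
\[
H_D(s,m)\le R_D(s,m)-\big(\gamma_D\delta^3-D^4\delta^4\big)m^{D-1}+O(m^{D-2}).
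\]
\end{theorem}

\subsection{Approach}

Call a coordinate \emph{high} if it exceeds $s$. We cover the points with one, two, and three high coordinates in three rounds. The hooks of each round also cover some of the points belonging to the next round.

In the first round, we match low levels with high levels, instead of using the standard matching. This does not change the number of points left for the second round, but it moves those points outward. The hooks of the second round then have longer arms, and they leave fewer points for the third round. The saving has order $\delta^3$. Points with four high coordinates are covered crudely, at a cost of order $\delta^4$, by lines in a fifth direction. This last step is unavailable for $D=4$.

\subsection{Cells and Bundles}

An \emph{$\ell$-cell} is a set of $\ell$ tokens with distinct indices. We identify it with the set of $s^{D-\ell}$ points that satisfy these tokens and have no other high coordinate. A cell is \emph{generic} if its tokens lie in distinct windows. The \emph{top} of a generic cell is its token of highest level.

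Let $Z\cup\{u,u'\}$ be a cell, where $u=(i,a)$ and $u'=(k,b)$ are not in $Z$. The \emph{bundle} $B(Z;u,u')$ consists of all hooks with directions $i,k$ and corner in this cell. It has $s^{D-|Z|-2}$ hooks, and it covers exactly the cells
\begin{equation}\label{bundle}
Z\cup\{u\},\qquad Z\cup\{u'\},\qquad Z\cup\{u,(k,t)\}\ \ (t\le b),\qquad Z\cup\{(i,t),u'\}\ \ (t\le a).
\end{equation}

We divide the levels further. The lowest $K\eta$ levels form the \emph{core}, which is split into \emph{bins} $1,\dots,K$ of $\eta$ consecutive levels each. Any remaining levels form the \emph{padding}. The parameters are as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
$D$ & $K$ & $T$ & padding\\\hline
$5$ & $2$ & $6\eta$ & $4\eta$ levels\\
$6$ & $2$ & $2\eta$ & none\\
$\ge8$ & largest even integer $<D$ & $K\eta$ & none
\end{tabular}
\end{center}
We may assume that $\eta$ is an integer multiple of $q$. Indeed, increasing $s$ by $O(1)$ discards a negligible set and changes the bound of Theorem~\ref{shell} by $O(m^{D-2})$.

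\subsection{First Round}

Match the tokens as follows. In the padding, use the standard matching. In the core, for each $i\in\Z_D$ and $1\le r\le K/2$, match the tokens of index $i$ in bin $r$ with the tokens of index $i+r$ in bin $K+1-r$, in increasing order of level. Every token now has exactly one mate.

For each matched pair $u,u'$, take the bundle $B(\emptyset;u,u')$. These $DT/2$ bundles cover all $1$-cells. Call a generic $2$-cell \emph{closed} if one of them covers it, and \emph{open} otherwise.

\begin{lemma}\label{round1}
The first round has the following properties.
\begin{enumerate}
\item[(1)] Each closed cell is covered by exactly one bundle.
\item[(2)] A generic cell $\{u,v\}$ with top $u$ in the padding is closed if and only if $v$ has index $\first(u)$.
\item[(3)] For each core token $v$ and bin $r$, there is a set $S(v,r)$ of at most two indices such that a generic cell $\{v,(i,a)\}$, with $a$ in bin $r$, is closed if and only if $i\in S(v,r)$.
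\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{bundle}, a core bundle covers only cells within the core. A padding bundle $B(\emptyset;u,u')$ covers a generic $2$-cell exactly when the top of the cell is one of $u,u'$ and its other token has the index of the other one. This proves (2), and also (1) for cells with top in the padding.

In the core, different pairs $(i,r)$ give different index sets $\{i,i+r\}$, because $K<D$. For fixed $(i,r)$, the matched levels have the form $(a,b),(a+1,b+1),\dots$, so these bundles cover disjoint sets of $2$-cells. This completes (1).

Together, the bundles for $(i,r)$ cover $\{(i,a),(i+r,b)\}$ exactly when the bins $r_a,r_b$ of $a,b$ satisfy
\begin{equation}\label{closed}
r_a\le r,\qquad r_b\le K+1-r,\qquad\text{with at least one equality.}
\end{equation}
So whether a generic core cell is closed depends only on its indices and bins. In a closed cell, the mate of one of the two tokens has the index of the other token. The mate of $v$ has a single index. Among tokens in a given bin, only those of a single index have mates with the index of $v$. This proves (3).
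\end{proof}

\subsection{Second Round}

For each open cell $\{u,v\}$ with top $u$, we choose a direction $\tau(u,v)$. If $u$ is in the padding, let $\tau(u,v)=\first(u)$. If $u$ is in bin $r$ and $v$ has index $j$, read the label of $u$ as a cyclic order, and let $\tau(u,v)$ be the first index after $j$ that belongs to
\[
A(v,r)=\Z_D\setminus\big(\{j\}\cup S(v,r)\big).
\]
This is well defined: $|A(v,r)|\ge D-3\ge2$, and the label of $u$ omits only the index of $u$. In both cases, $\tau(u,v)$ differs from the indices of $u$ and $v$.

\begin{lemma}\label{round2}
Let $v$ be a token, and let $W$ be a window above the window of $v$. The tokens $u$ in $W$ for which $\{u,v\}$ is an open cell have a perfect matching in which the mate of each $u$ has index $\tau(u,v)$.
\end{lemma}

\begin{proof}
If $W$ is in the padding, restrict the standard matching to the pairs that avoid the index of $v$, and apply Lemma~\ref{round1}(2).

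If $W$ is in bin $r$, the tokens in question are those with index in $A=A(v,r)$. Fix $i\in A$. The set of labels of the tokens of index $i$ in $W$ is invariant under permutations of $A\setminus\{i\}$. So for each $k\in A\setminus\{i\}$, exactly $q/(|A|-1)$ of these tokens have $\tau=k$. Equally many tokens of index $k$ have $\tau=i$, and we match the two sets.
\end{proof}

For every $v$, every $W$, and every pair $u,u'$ in this matching, take the bundle $B(\{v\};u,u')$. These bundles cover all open cells, two per bundle.

Say that an open cell $\{u,v\}$ with top $u$ \emph{claims} each generic $3$-cell $\{u,v,v'\}$ with top $u$ in which $v'$ has index $\tau(u,v)$. Claimed cells are covered, by \eqref{bundle}, because $v'$ is in a lower window than the mate of $u$. If $u$ has level $a$, then $\{u,v\}$ claims $a-O(1)$ cells.

A $3$-cell $\{u,v,v'\}$ with top $u$ can be claimed only by $\{u,v\}$ and $\{u,v'\}$. Let $X$ be the number of cells claimed by both.

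\begin{lemma}\label{conflicts}
We have $X=0$ if $D\ge8$, \ $X\le2\eta^3$ if $D=6$, and $X\le\frac56\eta^3$ if $D=5$.
\end{lemma}

\begin{proof}
Suppose that $\{u,v,v'\}$ is claimed twice, where $u$ is the top and the three indices are $i,j,k$ respectively. Then $\tau(u,v)=k$ and $\tau(u,v')=j$. This is impossible if $u$ is in the padding, so let $u$ be in bin $r$. In the cyclic order of $u$, every index on the way from $j$ to $k$ is in $S(v,r)$, and every index on the way from $k$ to $j$ is in $S(v',r)$. Therefore
\begin{equation}\label{skip}
\Z_D\setminus\{i,j,k\}\subseteq S(v,r)\cup S(v',r).
\end{equation}
The right side has at most four elements, so $X=0$ for $D\ge8$.

Now let $K=2$. By \eqref{closed},
\[
S(v,r)=\begin{cases}
\{j-1,j+1\}&\text{if $r=1$ and $v$ is in bin $1$,}\\
\{j+1\}&\text{if $r=2$ and $v$ is in bin $1$,}\\
\emptyset&\text{if $r=2$ and $v$ is in bin $2$.}
\end{cases}
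\]
We count the cells with $i=0$. The other values of $i$ give the same bounds by a cyclic shift of the indices.

If $r=1$, then $j,k\notin\{0,\pm1\}$, because both $2$-cells are open. Also $k\ne j\pm1$, because $k\in A(v,1)$. For $D=5$ these conditions have no solution. For $D=6$ they force $\{j,k\}=\{2,4\}$. At most $\eta^3/3$ generic cells in bin $1$ have indices $0,2,4$ and a top of index $0$.

If $r=2$, the right side of \eqref{skip} has at most two elements, so $D=5$. Then $v$ and $v'$ are both in bin $1$, and $\{j+1,k+1\}=\Z_5\setminus\{0,j,k\}$. This forces $\{j,k\}=\{1,3\}$, and it forces the cyclic order of $u$ to be $(1,2,3,4)$. One sixth of the tokens of index $0$ in bin $2$ have this cyclic order, giving at most $\eta^3/6$ cells.

Multiplying by $D$ proves the lemma.
\end{proof}

\subsection{Third Round}

It remains to cover the unclaimed generic $3$-cells. Group them by their two lower tokens $\{v,v'\}$.

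\begin{lemma}\label{round3}
In each group, at most half of the cells have a top of any one index.
\end{lemma}

\begin{proof}
Let $j,k$ be the indices of $v,v'$, and fix $i\notin\{j,k\}$. For each window $W$ above both $v$ and $v'$, let $e(W)$ be the number of cells in the group with top in $W$, minus twice the number of these whose top has index $i$. We must show that $\sum_We(W)\ge0$.

Let $W$ be a core window. It contains $(D-2)q$ tokens $u$ with index outside $\{j,k\}$. At most $q$ of them have $\tau(u,v)=k$, because Lemma~\ref{round2} matches those to distinct tokens of index $k$ in $W$. Likewise, at most $q$ have $\tau(u,v')=j$. Hence $e(W)\ge(D-4)q-2q$. This proves the lemma for $D\ge6$.

For $D=5$, core windows have $e(W)\ge-q$. If $u$ is in a padding window, then $\{u,v,v'\}$ is unclaimed exactly when $\first(u)\notin\{j,k\}$. This holds for $q/2$ tokens of each of the three possible indices, so $e(W)=q/2$. If any core window occurs in the sum, then all padding windows occur, and there are twice as many padding windows as core windows. So the sum is nonnegative.
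\end{proof}

List the $N$ cells of a group sorted by the index of their tops, and pair cell $t$ with cell $t+\lceil N/2\rceil$ for $1\le t\le\lfloor N/2\rfloor$. By Lemma~\ref{round3}, the tops $u,u'$ of a pair have different indices, so the bundle $B(\{v,v'\};u,u')$ covers both cells. At most one cell per group is left over, and $s^{D-4}$ lines cover it. There are $O(T^2)$ groups, so the leftover cells cost $O(m^{D-2})$ hooks in total.

\subsection{Counting Hooks}

\begin{proof}[Proof of Theorem~\ref{shell}]
The three rounds cover all generic cells with one, two, or three tokens. The nongeneric cells form a negligible set. To cover the points with at least four high coordinates, choose a fifth direction for each set of four indices. This takes at most $\binom D4T^4m^{D-5}$ lines. We now count the bundles.

Consider a first-round bundle whose tokens have levels $a\le b$. It covers $a+b+O(1)$ generic $2$-cells. The levels of their tops sum to
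\[
\sum_{t\le b}\max(a,t)+ab+O(T)=\frac{(a+b)^2}2+O(T)=a^2+b^2-\frac{(b-a)^2}2+O(T).
\]
Let $\Gamma$ be the sum of $(b-a)^2$ over the core bundles, that is,
\[
\Gamma=D\eta^3\sum_{r=1}^{K/2}(K+1-2r)^2=\frac{DK(K^2-1)}6\,\eta^3 .
\]
Padding bundles have $b-a=O(1)$, and every token belongs to exactly one first-round bundle. So by Lemma~\ref{round1}(1), there are $DT^2/2+O(T)$ closed cells, and the levels of their tops sum to $DT^3/3-\Gamma/2+O(T^2)$.

There are $\binom D2T^2+O(T)$ generic $2$-cells in all, and the levels of their tops sum to $\frac23\binom D2T^3+O(T^2)$. Subtracting, we find that the number of open cells is
\[
\frac{D(D-2)}2\,T^2+O(T),
\]
and that the levels of their tops sum to
\[
\frac{D(D-2)}3\,T^3+\frac\Gamma2+O(T^2).
\]
Up to $O(T^2)$, this last sum is also the total number of claims. There are $\binom D3T^3+O(T^2)$ generic $3$-cells, so the number of unclaimed ones is
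\[
\frac{D(D-2)(D-3)}6\,T^3-\frac\Gamma2+X+O(T^2).
\]
Each bundle of the second round accounts for two open cells, and each bundle of the third round for two unclaimed cells. Therefore
\begin{align*}
H_D(s,m)\le{}&\frac D2\,Ts^{D-2}+\frac{D(D-2)}4\,T^2s^{D-3}+\frac{D(D-2)(D-3)}{12}\,T^3s^{D-4}\\
&-\Big(\frac\Gamma4-\frac X2\Big)s^{D-4}+\binom D4T^4m^{D-5}+O(m^{D-2}).
\end{align*}
The first line consists of the first three terms in the binomial expansion of $R_D(s,s+T)$. The other terms of that expansion are nonnegative, so the first line is at most $R_D(s,m)$.

By Lemma~\ref{conflicts},
\[
\frac\Gamma4-\frac X2\ge\begin{cases}
\big(\frac54-\frac5{12}\big)\eta^3=\frac56\eta^3&\text{if }D=5,\\[2pt]
\big(\frac32-1\big)\eta^3=\frac12\eta^3&\text{if }D=6,\\[2pt]
\frac1{24}DK(K^2-1)\eta^3&\text{if }D\ge8.
\end{cases}
\]
In each case the right side equals $\gamma_DT^3$. The theorem follows from $T=\delta m$, \ $s^{D-4}\ge(1-D\delta)m^{D-4}$, and $D\gamma_D+\binom D4\le D^4$.
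\end{proof}

\section{Covering Paths of Grids}\label{sec:paths}

We now assemble covers of shells into covers of the whole grid, proving the upper bounds of Theorem~\ref{main}.

\subsection{Dimension Four}

In dimension four, we build the spirals directly in order to control the error term.

\begin{prop}\label{up4}
$L_4(n)\le\frac43n^3+O(n^2)$.
\end{prop}

\begin{proof}
By monotonicity, we may assume that $n=2m$. There are $4(2t-1)$ choices of $(x_3,x_4)$ whose larger folded coordinate is $t$. For each choice, use one spiral in the $(x_1,x_2)$-plane to cover the $m-t+1$ square bands with folded corners $(t,t),\dots,(m,m)$. Do the same with the two pairs of coordinates exchanged. Each grid point is covered, by a spiral in a pair that contains its largest folded coordinate. Including four links to join each spiral to the next, the total is at most
\[
2\sum_{t=1}^m4(2t-1)\big(4(m-t+1)+4\big)=\frac{32}3m^3+O(m^2)=\frac43n^3+O(n^2).\qedhere
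\]
\end{proof}

\subsection{Higher Dimensions}

In higher dimensions, we split the coordinates into blocks and apply Theorem~\ref{shell} within each block. Let $g_D(\delta)=\max\{0,\gamma_D\delta^3-D^4\delta^4\}$ if $D\in\{5,6\}$ or $D\ge8$, and let $g_D=0$ otherwise. Where it is not identically zero, $g_D$ is positive for all sufficiently small $\delta>0$.

\begin{theorem}\label{blocks}
Let $d=D_1+\dots+D_\ell$, where $\ell\ge2$ and every $D_b\ge2$. Let $\delta_b$ be the minimum of $d-D_b$ independent uniform random variables in $[0,1]$. Then
\[
c_d\le\frac d{d-1}-2\sum_{b=1}^\ell\E\,g_{D_b}(\delta_b).
\]
\end{theorem}

\begin{proof}
Partition the coordinates into blocks of sizes $D_1,\dots,D_\ell$. For each block $b$ and each setting $y$ of the coordinates outside it, cover the shell with $s=\max(y)-1$ in the coordinates of the block. Every point of $[m]^d$ is covered, by a block containing its largest coordinate. Thus
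\[
h_d(m)\le\sum_b\ \sum_{y\in[m]^{d-D_b}}H_{D_b}\big(\max(y)-1,\,m\big).
\]
Bound each term by the better of Proposition~\ref{standard} and Theorem~\ref{shell}, divide by $m^{d-1}$, and let $m\to\infty$. The sums over $y$ are Riemann sums, so Proposition~\ref{limit} gives
\[
\frac{c_d}2\le\sum_b\E\Big[\frac{D_b}{2(D_b-1)}\big(1-(1-\delta_b)^{D_b-1}\big)-g_{D_b}(\delta_b)\Big].
\]
Since $\E(1-\delta_b)^{D_b-1}=(d-D_b)/(d-1)$, the first term in the brackets has expectation $D_b/(2(d-1))$. These expectations sum to $d/(2(d-1))$.
\end{proof}

\begin{corollary}\label{strict}
For every $d\ge5$, we have $c_d<d/(d-1)$.
\end{corollary}

\begin{proof}
For $d\ge7$, apply Theorem~\ref{blocks} with blocks of sizes $5$ and $d-5$.

For $d\in\{5,6\}$, fix $\delta\in(0,1)$ with $g_d(\delta)>0$, and let $s=\lfloor(1-\delta)m\rfloor$. We have $h_d(m)\le H_d(0,s)+H_d(s,m)$. Apply Proposition~\ref{standard} to the first term and Theorem~\ref{shell} to the second. By Proposition~\ref{limit}, $c_d\le d/(d-1)-2g_d(\delta)$.
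\end{proof}

\begin{corollary}\label{asymp}
As $d\to\infty$, we have $c_d\le1+\frac1d+\frac1{2d^2}+O(d^{-12/5})$.
\end{corollary}

\begin{proof}
Let $D=\lfloor d^{1/5}\rfloor$, which is at least $8$ for large $d$. Use $\lfloor d/D\rfloor-1$ blocks of size $D$ and one block containing the remaining coordinates. For a block of size $D$, put $e=d-D$. Then
\[
\E\,\delta_b^3=\frac6{(e+1)(e+2)(e+3)}\ge\frac6{d^3},\qquad\E\,\delta_b^4=O(d^{-4}).
\]
Since $\gamma_D=\frac D{24}(1-O(D^{-2}))$, the amount subtracted in Theorem~\ref{blocks} is at least
\[
2\Big(\Big\lfloor\frac dD\Big\rfloor-1\Big)\Big(\frac{D}{4d^3}\big(1-O(D^{-2})\big)-O\Big(\frac{D^4}{d^4}\Big)\Big)
\ge\frac1{2d^2}-O\Big(\frac1{D^2d^2}+\frac{D^3}{d^3}\Big).
\]
The last error term is $O(d^{-12/5})$, and $d/(d-1)=1+1/d+1/d^2+O(d^{-3})$.
\end{proof}

\section{Lower Bounds by Weighting}\label{sec:lower}

So far we have constructed covers. To show that they cannot be improved much, we use the standard dual argument: if the points of $[m]^d$ carry nonnegative weights and each hook weighs at most $1$, then $h_d(m)$ is at least the total weight.

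\subsection{Dimension Four}

The lower bound with leading term $\frac43n^3$ is due to \cite{Bereg}. We claim no novelty for the next proposition, and include a proof so that the error term in Theorem~\ref{main}(a) can be checked here.

\begin{prop}\label{low4}
$L_4(n)\ge\frac43n^3-O(n^2)$.
\end{prop}

\begin{proof}
Let $\varepsilon_1,\dots,\varepsilon_4$ be independent uniform signs, and give $x\in[m]^4$ the weight $w(x)=2\Pr[\sum_k\varepsilon_kx_k=0]$. For each $i$, this equals $\Pr[\,|\sum_{k\ne i}\varepsilon_kx_k|=x_i]$.

By symmetry, consider a hook with directions $1,2$ and corner $(a,b,x_3,x_4)$. Put $Y=\varepsilon_3x_3+\varepsilon_4x_4$. Counting the corner with the second arm only, the hook weighs at most
\[
\Pr\big[\,|Y+\varepsilon_2b|<a\,\big]+\Pr\big[\,|Y+\varepsilon_1a|\le b\,\big].
\]
Conditioned on $|Y|=y$, this is half the number of true statements among
\[
y+b<a,\qquad|y-a|\le b,\qquad|y-b|<a,\qquad y+a\le b.
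\]
The first two statements exclude each other, and so do the last two. So every hook weighs at most $1$.

The total weight is $\frac18$ times the number of $y\in\{\pm1,\dots,\pm m\}^3$ with $1\le|y_1+y_2+y_3|\le m$. The part of $[-1,1]^3$ where $|y_1+y_2+y_3|\le1$ has volume $16/3$, so $h_4(m)\ge\frac23m^3-O(m^2)$. Now apply Proposition~\ref{lowred} and monotonicity.
\end{proof}

\subsection{Higher Dimensions}

A weight that is linear in the largest coordinate is enough to recover the coefficient $1+1/d$ of \cite{Bereg}. We go further by also using the second largest coordinate.

It is convenient to measure coordinates inward from the boundary, by $y_i=1-x_i/m$. For $y\in[0,1]^d$, let $\alpha\le\beta$ be its two smallest coordinates, and define
\[
F(y)=f(\alpha,\beta)=1+\alpha+\alpha\beta-\frac{\beta^2}4.
\]
The function $F$ is symmetric, Lipschitz, and at least $3/4$.

\begin{lemma}\label{feasible}
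Let $d\ge3$. For all $a,b\in[0,1]$ and $z\in[0,1]^{d-2}$,
\[
\Phi(a,b):=\int_a^1F(t,b,z)\,dt+\int_b^1F(a,t,z)\,dt\le2.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the smallest coordinate of $z$. If $b>\sigma$, then $b$ is not the smallest coordinate of $(t,b,z)$. So almost everywhere, the derivative of $F(t,b,z)$ with respect to $b$ is either $0$ or $\alpha-\beta/2\le1/2$. The derivative of the second integral with respect to $b$ is $-F(a,b,z)\le-3/4$. Hence $\Phi$ decreases in $b$ on $[\sigma,1]$, and likewise in $a$. By symmetry, we may therefore assume that $a\le b\le\sigma$.

In this case,
\[
\Phi=\int_a^bf(t,b)\,dt+\int_b^\sigma\big(f(a,t)+f(b,t)\big)\,dt+(1-\sigma)\big(f(a,\sigma)+f(b,\sigma)\big).
\]
Put $p=a+b$. The part $1+\alpha$ of $f$ contributes $2-p^2/2$. The part $\alpha\beta-\beta^2/4$ contributes
\[
p\sigma-\frac{\sigma^2}2-\frac{p\sigma^2}2+\frac{\sigma^3}3-\Big(\frac{b^3}{12}+\frac{ab^2}4+\frac{a^2b}2\Big).
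\]
Drop the term in parentheses and write $u=\sigma-p$. Then
\[
\Phi\le2-\frac{u^2}2+\frac{u\sigma^2}2-\frac{\sigma^3}6\le2+\frac{\sigma^4}8-\frac{\sigma^3}6\le2.\qedhere
\]
\end{proof}

\begin{theorem}\label{lower}
For every $d\ge3$,
\[
c_d\ge1+\frac1{d+1}+\frac3{2(d+1)(d+2)}.
\]
\end{theorem}

\begin{proof}
Give $x\in[m]^d$ the weight $F(y)/(2m)$, where $y_i=1-x_i/m$. The weight of a hook is a Riemann sum for $\Phi/2$, so it is at most $1+O(1/m)$ by Lemma~\ref{feasible}. The total weight is $\frac12m^{d-1}(\E F+O(1/m))$, where the expectation is over uniform $y\in[0,1]^d$. Proposition~\ref{limit} now gives $c_d\ge\E F$. The moments of uniform order statistics are
\[
\E\,\alpha=\frac1{d+1},\qquad\E\,\alpha\beta=\frac3{(d+1)(d+2)},\qquad\E\,\beta^2=\frac6{(d+1)(d+2)},
\]
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The limit exists by Proposition~\ref{limit}, and part (a) is Propositions~\ref{up4} and~\ref{low4}. The bound of Theorem~\ref{lower} equals
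\[
1+\frac1d+\frac{d-4}{2d(d+1)(d+2)}.
\]
This exceeds $1+1/d$ for $d\ge5$, which together with Corollary~\ref{strict} proves (b). It also equals $1+\frac1d+\frac1{2d^2}-O(d^{-3})$, which together with Corollary~\ref{asymp} proves (c).
\end{proof}

\end{document}
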